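# Short identities for Boolean matrices and a superlogarithmic lower bound for nondeterministic word separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are two distinct binary words of length $N$ that no nondeterministic finite automaton with fewer than $(1-o(1))\log N\log\log N$ states can tell apart. The previous bound, $\Omega(\log N)$, is due to Demaine, Eisenstat, Shallit and Wilson, who asked for an improvement in 2011. The main step is a transfer theorem: the shortest semigroup identity of the $n\times n$ Boolean matrices is at most $\exp(O(\sqrt{n\log n}))$ times as long as that of the symmetric group $S_n$. The proof builds on Izhakian's path-rerouting method for triangular tropical matrices.

## 1. Introduction

An automaton *separates* two words if it accepts exactly one of them. Let $\mathrm{Sep}(N)$ be the least $n$ such that any two distinct words in $\{a,b\}^N$ are separated by a deterministic automaton with at most $n$ states. Define $\mathrm{NSep}(N)$ likewise for nondeterministic automata, and $\mathrm{PSep}(N)$ for automata whose letters act as permutations. Then
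$$\mathrm{NSep}(N)\le \mathrm{Sep}(N)\le \mathrm{PSep}(N),$$
so a lower bound for $\mathrm{NSep}$ applies to all three. Logarithms are natural.

An *identity* of a monoid will mean a pair of distinct words of equal length over $\{a,b\}$ that agree under every substitution of elements of the monoid. Let $B_n$ be the monoid of $n\times n$ Boolean matrices. Let $\beta(n)$ and $\sigma(n)$ be the least lengths of identities of $B_n$ and $S_n$. Reading transitions as matrices, and padding identities with a common suffix, gives
$$\mathrm{NSep}(N)>n\iff \beta(n)\le N,\qquad \mathrm{PSep}(N)>n\iff\sigma(n)\le N. \tag{1}$$

### Previous results

The separating words problem is due to Goralčík and Koubek [7]. The best upper bound is $\mathrm{Sep}(N)=O(N^{1/4}\log^8N)$, in a preprint of Bathie [2] improving on Chase [5]. The lower bounds are as follows.

* **Permutation automata.** Bulatov, Karpova, Shur and Startsev [4] proved $\mathrm{PSep}(N)\ge(3/2-o(1))\log N$. Xu and Regan [15] improved this to $(1-o(1))\log N\log\log N$ by proving
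$$\sigma(n)\le\exp\big((1+o(1))\,n/\log n\big). \tag{2}$$
* **Deterministic automata.** Howe, Huffman, Kohlmeyer and Kruer [8] claim the same lower bound for $\mathrm{Sep}(N)$. I know their preprint only through its description in [2], and do not use it.
* **Nondeterministic automata.** Demaine, Eisenstat, Shallit and Wilson [6] gave an identity of $B_n$ of length $\operatorname{lcm}(1,\dots,n)+2n^2-2=e^{(1+o(1))n}$. It yields $\mathrm{NSep}(N)\ge(1-o(1))\log N$. They asked for better bounds [6, Open Problem 4], and I know of no later improvement of their lower bound.

Deterministic lower bounds do not automatically carry over. On particular pairs of words, nondeterminism saves an unbounded factor in the number of states [6].

### New results

**Theorem A.** There is an absolute constant $C$ such that, for all $n\ge2$,
$$\sigma(n)\le\beta(n)\le\sigma(n)\exp\big(C\sqrt{n\log n}\big).$$

**Theorem B.** We have $\beta(n)\le\exp((1+o(1))\,n/\log n)$ and
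$$\mathrm{NSep}(N)\ge(1-o(1))\log N\log\log N.$$
Moreover, for an absolute constant $c>0$ and all large $N$,
$$\mathrm{NSep}(N^2)\ge\min\Big\{\mathrm{PSep}(N),\ \frac{c\log^2N}{\log\log N}\Big\}. \tag{3}$$

Thus $O(\log N)$ states do not suffice to separate words even with nondeterminism. Theorem B also implies the deterministic bound claimed in [8].

The exact growth rates remain open, but (3) transfers future lower bounds for permutation automata up to order $\log^2N/\log\log N$. A conjecture of Karpova and Shur [11] implies $\mathrm{PSep}(N)=O(\log^2N/\log\log N)$. If that holds, then $\mathrm{NSep}(N)\le \mathrm{PSep}(N)=O(\mathrm{NSep}(N^2))$.

### Method

Izhakian's idea [9] is that two triangular matrices with the same diagonal become interchangeable inside a word with enough factors. The reason is that a path can be rerouted to use a diagonal entry at the marked position. Lemma 1 is a block version of this idea, and it reduces the problem to strongly connected automata.

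The surrounding words in [9] contain exponentially many prescribed factors. We pass to a submonoid of $\{a,b\}^*$ in which only $\exp(O(\sqrt{n\log n}))$ factors are needed to reroute paths. We then show that, on each strongly connected block, suitable words either lose a constant fraction of the rank or act as a group.

In the first case we use induction on rank, as Shitov [14] and Izhakian and Merlet [10] do for tropical matrices. In the second case an identity of $S_n$ applies.

## 2. Boolean matrices

In Sections 2–5, fix $n\ge2$ and put
$$\lambda=\sqrt{n\log n},\qquad H=n^2.$$

We identify Boolean matrices with relations on a set $Q$ of *states*, where $1\le|Q|\le n$. We write $p\,A\,q$ if $(p,q)\in A$, and compose from left to right. The *row* $pA$ is $\{q:p\,A\,q\}$, and the *column* $Aq$ is $\{p:p\,A\,q\}$. For $S\subseteq Q$, put $SA=\bigcup_{p\in S}pA$.

The *rank* $\operatorname{rk}A$ is the least $r$ such that $A=CR$ for Boolean matrices of sizes $|Q|\times r$ and $r\times|Q|$. The empty relation has rank $0$. The rank of a product is at most the rank of each factor.

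We use two standard facts.

**(F1) Powers.** There is an integer $\Omega=\exp(O(\lambda))$, depending only on $n$, such that every $A$ has an exponent $\omega$ with $H<\omega\le\Omega$ and
$$A^{h+\omega}=A^h\quad\text{for all }h\ge H.$$

Indeed, the powers of $A$ are periodic from exponent $(n-1)^2+1$ on, and the period is the least common multiple of the periods of the strongly connected components containing a cycle [13]. These numbers have sum at most $n$. By Landau's theorem [12], their least common multiple is $\exp(O(\lambda))$.

The relation $E=A^\omega$ is idempotent, and $A^h=EA^h=A^hE$ for $h\ge H$.

**(F2) Idempotents.** Let $E^2=E$. Call $m$ a *loop state* if $m\,E\,m$. If $p\,E\,q$, then $p\,E\,m\,E\,q$ for some loop state $m$, because a long $E$-walk from $p$ to $q$ repeats an interior state.

Call loop states $m,m'$ *equivalent* if $m\,E\,m'\,E\,m$, and let $\Delta$ be a set of representatives of the classes. Then $E$ restricts to a partial order on $\Delta$. Also $E=CR$, where $C$ consists of the columns of $E$ indexed by $\Delta$, and $R$ of the rows indexed by $\Delta$. In particular $\operatorname{rk}E\le|\Delta|$.

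**Lemma 1.** Let $X,Y\in B_n$ be block upper triangular for the same ordered partition, with equal diagonal blocks. Put $B=X^HYX^H$. Then
$$B^HX^H\cdot X\cdot X^HB^H=B^HX^H\cdot Y\cdot X^HB^H.$$

*Proof.* Write $A^\circ$ for the block diagonal part of a block upper triangular matrix $A$. The map $A\mapsto A^\circ$ is multiplicative. We claim that
$$A^{2H+1}=A^HA^\circ A^H. \tag{4}$$

The inclusion $\supseteq$ is clear. Conversely, suppose $p\,A^{2H+1}\,q$, and let $E=A^\omega$. Since $A^{2H+1}=A^HEA^{H+1}$, (F1) and (F2) give a state $m$ with
$$p\,A^H\,m,\qquad m\,A^\omega\,m,\qquad m\,A^{H+1}\,q.$$
A closed walk stays in one block. So the first edge $(m,m')$ of the closed walk at $m$ lies in $A^\circ$. We also have $m'\,A^{\omega+H}\,q$, that is, $m'\,A^H\,q$. This proves (4).

Put $B_0=X^{2H+1}$. By (4), $B_0=X^HY^\circ X^H\subseteq B$. Also $B^\circ=B_0^\circ\subseteq B_0$. Applying (4) to $B$ gives
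$$B^{2H+1}=B^HB^\circ B^H\subseteq B^HB_0B^H\subseteq B^{2H+1}.$$
Hence equality holds throughout. ∎

## 3. Steering with few words

The words and families of words constructed below depend only on $n$. Call a word *short* if its length is $\exp(O(\lambda))$. Call a family *small* if it consists of $\exp(O(\lambda))$ words, all uniformly short.

Smallness is preserved by the union or product of two families, by taking all factors of the words, and by raising each word to a power at most $\Omega$. We use a bounded number of such operations, so all implied constants are absolute.

Put
$$\mu=\lceil\lambda\rceil,\qquad L=\prod_{p\le\mu,\ p\text{ prime}}p^{\lfloor\log_pn\rfloor}.$$
By Chebyshev's bound, $\log L\le\pi(\mu)\log n=O(\lambda)$. Define
$$x_i=a^{Li}b\quad(n\le i\le2n),\qquad \Sigma=\{x_n,\dots,x_{2n}\}.$$
These words form a prefix code, so we may treat $\Sigma$ as an alphabet. A word that is short over $\Sigma$ is also short over $\{a,b\}$.

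Let $\mathcal S$ be the set of words over $\Sigma$ of length less than $n$ in which at most $n/\mu$ letters differ from $x_{2n}$. It contains the empty word and is closed under reversal over $\Sigma$. It is small, since
$$|\mathcal S|\le n(n^2+1)^{n/\mu}=\exp(O(\lambda)).$$

**Lemma 2.** Let $a,b$ be any relations on $n$ states. If $p\,w\,q$ for some $w\in\Sigma^*$, then $p\,s\,q$ for some $s\in\mathcal S$.

*Proof.* Put $g=a^L$. Call a strongly connected component of $g$ *large* if it has more than $\mu$ states. There are at most $n/\mu$ large components.

A state on a nonempty closed $g$-walk either has a $g$-loop or lies in a large component. To see this, note that it lies on a simple $a$-cycle, of some length $\ell\le n$. If all prime factors of $\ell$ are at most $\mu$, then $\ell\mid L$, which gives a $g$-loop. Otherwise the state lies on a simple $g$-cycle of length $\ell/\gcd(\ell,L)>\mu$.

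Choose a walk from $p$ to $q$ labelled $g^{i_1}b\cdots g^{i_t}b$, with all $i_j\ge n$ and with $t$ minimal. The $t+1$ states at the boundaries of the factors $g^{i_j}b$ are distinct, so $t<n$. By deleting closed subwalks of length at most $n$ from the $g$-segments, we may assume that $n\le i_j\le2n$ for all $j$.

No large component is visited by two different $g$-segments. Otherwise we could join the two visits by a $g$-walk of length at least $n$ inside that component, which would decrease $t$.

So at most $n/\mu$ segments visit large components. Every other segment repeats a state, and that state has a $g$-loop. Using the loop, lengthen the segment to exactly $2n$. The resulting label belongs to $\mathcal S$. ∎

A *system* is a set $Q=\{1,\dots,k\}$, where $1\le k\le n$, together with a relation on $Q$ for each letter of $\Sigma$. There are at most $n2^{n^2(n+1)}$ systems. When a system is fixed, a word over $\Sigma$ also denotes the relation it induces.

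A system is *steerable* if for all $p,q\in Q$ there is $s\in\mathcal S$ with $p\,s\,q$.

## 4. Universal words

The two lemmas of this section use the probabilistic argument familiar from universal traversal sequences [1].

**Lemma 3.** There is a short word $Z$ with the following properties in every steerable system, for all states $p,v$.

1. If $pZ\ne\varnothing$, then $p\,z\,v$ for some prefix $z$ of $Z$.
2. If $Zp\ne\varnothing$, then $v\,z\,p$ for some suffix $z$ of $Z$.

*Proof.* Let $Z=s_1\cdots s_k$, where $k=10n^3|\mathcal S|$ and the $s_i$ are independent and uniform in $\mathcal S$. Fix a steerable system and states $p,v$.

Whenever $ps_1\cdots s_j$ is nonempty, the set $ps_1\cdots s_{j+1}$ contains $v$ with conditional probability at least $1/|\mathcal S|$. So property 1 fails with probability at most $e^{-10n^3}$. Exposing the factors from right to left gives the same bound for property 2. A union bound over systems and states completes the proof. ∎

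Fix such a $Z$, and define the small family
$$\mathcal L=\mathcal S\cup\Sigma\cup\{\text{factors of }Z\}.$$
Factors are taken over $\Sigma$, and $\mathcal L$ contains the empty word. Call a word *padded* if it has the form
$$Z^{h_0}f_1Z^{h_1}\cdots f_jZ^{h_j},\qquad j\ge0,\quad h_i\ge H,\quad f_i\in\mathcal L^3.$$

Let $\mathcal P$ be the semigroup of all padded words, and put $\mathcal R=\mathcal L\mathcal P\mathcal L$. Then $\mathcal P\subseteq\mathcal R$, and
$$w,z\in\mathcal R,\ s\in\mathcal S\quad\Longrightarrow\quad wsz\in\mathcal R. \tag{5}$$
In particular, $\mathcal R$ is closed under products.

**Mirror images.** Transposing the relations of all letters preserves steerability and corresponds to reversing words over $\Sigma$. The reversal of $Z$ also satisfies Lemma 3, and the definitions of $\mathcal L,\mathcal P,\mathcal R$ are left-right symmetric. So every statement below has a mirror image, in which rows and columns are exchanged.

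For relations $\Gamma,A$ on $Q$, put
$$D_\Gamma(A)=\{p\in Q:\ pA\not\subseteq p\Gamma A\}.$$
An inclusion of sets is preserved when a relation is applied to both. Hence
$$D_\Gamma(AB)\subseteq D_\Gamma(A). \tag{6}$$

**Lemma 4.** Let $\mathcal T\subseteq\mathcal S\mathcal R$ be a nonempty small family. There are $t_1,\dots,t_k\in\mathcal T$ such that the words
$$A_j=Z^Ht_1Z^H\cdots t_jZ^H\qquad(0\le j\le k)$$
form a small family of padded words with the following property. For every system and every relation $\Gamma$ on its states, some $A_j$ is *stable*, meaning that
$$D_\Gamma(A_jt)=D_\Gamma(A_j)\quad\text{for all }t\in\mathcal T.$$

*Proof.* The words $A_j$ are padded because $\mathcal T\subseteq\mathcal L^2\mathcal P\mathcal L$. Choose the $t_i$ independently and uniformly, in $n+1$ rounds of $10n^3|\mathcal T|$ steps each.

Fix a system and $\Gamma$. If $A_j$ is not stable, then by (6) the next step strictly shrinks $D_\Gamma$ with conditional probability at least $1/|\mathcal T|$.

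The set $D_\Gamma$ can shrink at most $n$ times. So if no $A_j$ is stable, some round consists of steps that start from unstable words and never shrink it. This has probability at most $(n+1)e^{-10n^3}$. There are at most $n2^{n^2(n+2)}$ choices of the system and $\Gamma$, so a union bound completes the proof. ∎

## 5. Low rank or a group

This section proves the main structural statement.

**Proposition 5.** There is a short padded word $V$ such that every steerable system satisfies at least one of the following.

1. $\operatorname{rk}V\le\frac{49}{50}|Q|$.
2. For some $r\le|Q|$ there are Boolean matrices $C,R$ with $RC=I_r$ such that every padded word has value $C\Pi R$ for some $r\times r$ permutation matrix $\Pi$.

We begin with a rerouting observation.

**Lemma 6.** If $v\,s\,p$ and $p\,w\,v$, then $pw(sw)^n=v(sw)^n$.

*Proof.* Put $G=sw$. Then $v\in pw\subseteq vG$. So the sets $vG^j$ increase with $j$, and therefore $vG^{n+1}=vG^n$. It follows that
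$$vG^n\subseteq pwG^n\subseteq vG^{n+1}=vG^n. \qquad ∎$$

The next lemma says that if the rank stays high, then there is a large set of states no two of which can be reached simultaneously from one state.

**Lemma 7.** For every nonempty small family $\mathcal W\subseteq\mathcal R$ there is a short padded word $V$ with the following property. Suppose a steerable system has $\operatorname{rk}V\ge|Q|-d$. Then there is $I\subseteq Q$ with $|I|\ge|Q|-2d$ such that, for every $w\in\mathcal W$:

* the rows $vw$, for $v\in I$, are nonempty;
* the columns $wv$, for $v\in I$, are pairwise disjoint.

*Proof.* Apply Lemma 4 to
$$\mathcal T=\mathcal W\cup\{(sw)^n:s\in\mathcal S,\ w\in\mathcal W\},$$
which lies in $\mathcal S\mathcal R$ by (5). Put $V=A_k^H$.

Fix a system as in the statement. Let $E$ be the idempotent power of $A_k$, and take $\Delta$ as in (F2). Since $V=VE$, we have $|\Delta|\ge|Q|-d$.

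Order $Q$ linearly, with $\Delta$ first, so that $m\notin m'E$ whenever $m,m'\in\Delta$ and $m'<m$. This is possible because $E$ is a partial order on $\Delta$. Define $\Gamma$ by $p\Gamma=\{p':p'<p\}$. Since $m\in mE$ for $m\in\Delta$, we have $\Delta\subseteq D_\Gamma(E)$.

Let $A=A_j$ be stable for $\Gamma$. It is a prefix of $A_k$, so (6) gives $|D_\Gamma(A)|\ge|Q|-d$.

Label each $q\in QA$ by the least $p$ with $p\,A\,q$. The set of labels that occur is exactly $D_\Gamma(A)$. Let $I$ be the set of states whose label occurs only once. All other labels occur at least twice, so
$$|I|\ge2|D_\Gamma(A)|-|Q|\ge|Q|-2d.$$

Let $v\in I$ have label $p$, and let $t\in\mathcal T$. By stability there is $y\in pAt$ that lies in no $p'At$ with $p'<p$. Choose $q$ with $p\,A\,q\,t\,y$. The label of $q$ must be $p$, so $q=v$. We conclude that
$$vt\ne\varnothing,\qquad\text{and}\qquad vt\not\subseteq v't\ \text{ whenever $v'$ has a smaller label than $v$}. \tag{7}$$

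Taking $t=w$ proves the first assertion. For the second, suppose that distinct $v,v'\in I$ both lie in a row $qw$, and that $v'$ has the smaller label. Choose $s\in\mathcal S$ with $v'\,s\,q$, and put $t=(sw)^n$. Lemma 6 gives $vt\subseteq qwt=v't$, contradicting (7). ∎

For a family $\mathcal W$, consider the following conditions on a state $v$. Each is required for all $w,z\in\mathcal W$ and all states $p,q$.

* **(a)** $vw\ne\varnothing$ and $wv\ne\varnothing$.
* **(b)** If $p\,w\,v$ and $p\,(wz)\,v$, then $v\,z\,v$.
* **(c)** If $v\,z\,q$ and $v\,(wz)\,q$, then $v\,w\,v$.

Conditions (b) and (c) are mirror images of each other. They are variants of the cancellation conditions for submonoids generated by bifix codes [3].

**Lemma 8.** For every nonempty small family $\mathcal W\subseteq\mathcal R$ there is a short padded word $V$ with the following property. In every steerable system with $\operatorname{rk}V\ge|Q|-d$, all but at most $20d$ states satisfy (a) and (b).

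*Proof.* Apply Lemma 4 to
$$\mathcal T=\{z(swz)^n:w,z\in\mathcal W,\ s\in\mathcal S\}\subseteq\mathcal R,$$
and let $\mathcal A=\{A_0,\dots,A_k\}$. The family
$$\mathcal W'=\mathcal W\cup\mathcal A\cup\mathcal A\mathcal W$$
is small and lies in $\mathcal R$. Apply Lemma 7 and its mirror image to $\mathcal W'$, and let $V$ be the product of the two resulting words.

Suppose $\operatorname{rk}V\ge|Q|-d$. Both factors then have at least this rank. Intersecting the two resulting sets gives a set $K$ with $|K|\ge|Q|-4d$. For every $w\in\mathcal W'$, the rows and columns of $w$ indexed by $K$ are nonempty, and those columns are pairwise disjoint. In particular, (a) holds on $K$.

Let $\Gamma$ be the relation $\ne$, and choose $A\in\mathcal A$ stable for $\Gamma$. Call $q$ a *private state of $p$* if $Aq=\{p\}$. Then $D_\Gamma(A)$ is the set of states that have a private state.

The columns $Av$, for $v\in K$, are disjoint and nonempty. So at least $2|K|-|Q|$ of them are singletons, and
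$$|D_\Gamma(A)|\ge|Q|-8d.$$
Different states have disjoint sets of private states. By the same count, at least $|Q|-16d$ states have exactly one private state. Let $K'$ be the set of these unique private states, so that $|K'|\ge|Q|-16d$.

We claim that
$$vt\not\subseteq(QA\setminus\{v\})\,t\qquad(v\in K',\ t\in\mathcal T). \tag{8}$$
Let $v$ be the unique private state of $p$. By stability there is $y$ with $(At)y=\{p\}$. Any $q\in QA$ with $q\,t\,y$ satisfies $\varnothing\ne Aq\subseteq\{p\}$, and so equals $v$. At least one such $q$ exists. Thus $y$ witnesses (8).

Now let $v\in K\cap K'$. Suppose that $p\,w\,v$ and $p\,(wz)\,v$ hold but $v\,z\,v$ fails. The column $(Az)v$ is nonempty, so $v\in QAz$. Since $v\notin vz$, it follows that
$$v\in(QA\setminus\{v\})z.$$

Choose $s\in\mathcal S$ with $v\,s\,p$, and put $t'=(swz)^n$. Using $v\in pw$, and Lemma 6 for the word $wz$, we get
$$vzt'\subseteq pwzt'=vt'\subseteq(QA\setminus\{v\})zt'.$$
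This contradicts (8) for $t=zt'$. Hence (b) holds on $K\cap K'$, which omits at most $20d$ states. ∎

*Proof of Proposition 5.* Put
$$\mathcal Z=\{Z^h:H\le h\le\Omega\},\qquad \mathcal B=\mathcal L\mathcal Z\mathcal L\ \cup\ \mathcal Z\mathcal L^3\mathcal Z,\qquad \mathcal W=\mathcal B\cup\mathcal B^2.$$
The family $\mathcal W$ is small and lies in $\mathcal R$. Apply Lemma 8 and its mirror image to $\mathcal W$, and let $V$ be the product of the two resulting words.

Consider a steerable system with $\operatorname{rk}V>\frac{49}{50}|Q|$, and take $d=|Q|/50$. At most $40d<|Q|$ states violate one of (a), (b), (c). Fix a state $v$ satisfying all three.

Choose $\omega$ for $Z$ as in (F1), and let $E$ be the value of $Z^\omega$. Take $\Delta$ and $E=CR$ as in (F2).

**Step 1: two factorizations of $E$.** Let $m$ be a loop state of $E$. Then $mZ$ and $Zm$ are nonempty.

By Lemma 3, we can write $Z=z_1z_2$ with $m\,z_1\,v$. Put $\xi=Z^\omega z_1$ and $\eta=z_2Z^{\omega-1}$. These words belong to $\mathcal B$, and as relations they satisfy
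$$\xi\eta=E,\qquad \eta E=\eta,\qquad m\,\xi\,v. \tag{9}$$

Similarly, write $Z=z_1'z_2'$ with $v\,z_2'\,m$. The words $\xi'=Z^{\omega-1}z_1'$ and $\eta'=z_2'Z^\omega$ belong to $\mathcal B$ and satisfy
$$\xi'\eta'=E,\qquad v\,\eta'\,m. \tag{10}$$
For $s\in\mathcal S$, the words $\eta s$ and $\eta's$ also belong to $\mathcal B$.

Now fix $f\in\mathcal L^3$ and put $G=Z^\omega fZ^\omega\in\mathcal B$. The restriction of $G$ to $\Delta\times\Delta$ is $RfC$. We show that it is a permutation matrix.

**Step 2: every row of $RfC$ is nonempty.** Let $m\in\Delta$, and take $\xi,\eta$ as in (9). By (a), $v\eta G\ne\varnothing$. Therefore
$$mG=mEG=m\xi\eta G\supseteq v\eta G\ne\varnothing.$$
Since $G=GE$, (F2) shows that $mG$ meets $\Delta$.

**Step 3: every row of $RfC$ has at most one element.** Suppose that $p\,G\,m_1$ and $p\,G\,m_2$, with $m_1,m_2\in\Delta$. Take $\xi,\eta$ as in (9) for $m_1$, and $\xi',\eta'$ as in (10) for $m_2$. Choose $s\in\mathcal S$ with $m_2\,s\,v$.

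We have $p\,(G\xi)\,v$ through $m_1$. Since $\xi\eta=E$, we also have $p\,(G\xi\,\eta s)\,v$ through $m_2$. Condition (b), with $w=G\xi$ and $z=\eta s$, gives
$$v\,(\eta s)\,v.$$

As relations, $\eta s=\eta Es=(\eta\xi')(\eta's)$. Also $v\,(\eta's)\,v$ through $m_2$. Condition (c), with $w=\eta\xi'$, $z=\eta's$ and $q=v$, gives
$$v\,(\eta\xi')\,v.$$

We now have the path
$$m_1\xrightarrow{\ \xi\ }v\xrightarrow{\ \eta\xi'\ }v\xrightarrow{\ \eta'\ }m_2,$$
whose label has value $E^2=E$. So $m_1\,E\,m_2$. Exchanging their roles gives $m_2\,E\,m_1$, and hence $m_1=m_2$.

**Step 4: conclusion.** Every row of $RfC$ has exactly one element. The definition of $\mathcal W$ and the conditions (a)–(c) are left-right symmetric, so the mirror argument gives the same for columns. Thus $RfC$ is a permutation matrix for every $f\in\mathcal L^3$.

For the empty word $f$ this matrix contains the diagonal, so $RC=I_r$ with $r=|\Delta|$. Taking $f=Z$ shows that $RZC$ is a permutation matrix. For $h\ge H$,
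$$Z^h=(EZ)^hE=C(RZC)^hR.$$
Substituting this into the definition of a padded word gives $C\Pi R$, where $\Pi$ is a product of the permutation matrices $RZC$ and $Rf_iC$. This is alternative 2. ∎

## 6. Proof of Theorem A

Since $S_n$ embeds in $B_n$, we have $\sigma(n)\le\beta(n)$.

For the upper bound, fix $n_0\ge2$. By induction on $n\le n_0$, we construct a pair of words, of some length $\ell_n$, that is an identity of both $B_n$ and $S_{n_0}$.

For $n=1$, take a shortest identity $(u,u')$ of $S_{n_0}$ and use $(uu',u'u)$. These words are distinct, and $B_1$ is commutative. So $\ell_1=2\sigma(n_0)$.

Let $n\ge2$ and $n'=\lfloor49n/50\rfloor$, so that $1\le n'<n$. Let $(u,u')$ be the pair constructed for $n'$. With $\Sigma$, $Z$ and $V$ as constructed for $n$, put
$$X=V\,x_nx_{n+1}\,Z^H,\qquad Y=V\,x_{n+1}x_n\,Z^H.$$
These are short padded words. Over $\{a,b\}$ they are distinct and have equal length. Consequently
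$$X_1=u(X,Y)\,X,\qquad Y_1=u'(X,Y)\,X$$
are also distinct and of equal length over $\{a,b\}$.

**Claim.** $X_1$ and $Y_1$ have the same value in every steerable system.

Suppose first that alternative 1 of Proposition 5 holds. Then $V=CR$ with inner dimension $r\le n'$. If $r=0$, both words have the empty relation as their value. Otherwise write $X=VX'$ and $Y=VY'$. Regrouping the factors gives
$$u(X,Y)X=C\;u(RX'C,\,RY'C)\;RX',$$
and likewise for $u'$. The middle factors agree, because $B_r$ embeds as a semigroup in $B_{n'}$.

Suppose instead that alternative 2 holds. Then $X=C\Pi_1R$ and $Y=C\Pi_2R$, with $RC=I_r$. Hence
$$u(X,Y)=C\,u(\Pi_1,\Pi_2)\,R=C\,u'(\Pi_1,\Pi_2)\,R=u'(X,Y),$$
because $S_r$ embeds in $S_{n_0}$. This proves the claim.

Now substitute arbitrary elements of $B_n$ for $a,b$. Partition the states into classes of mutual reachability under $\Sigma^*$. Order the classes so that all words over $\Sigma$ are block upper triangular.

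By Lemma 2, the restriction to each class is a steerable system. By the claim, $X_1$ and $Y_1$ have equal diagonal blocks. Substituting $X_1,Y_1$ into Lemma 1 therefore gives an identity of $B_n$. Its two sides are distinct and of equal length, since $X_1$ and $Y_1$ are. It also holds in $S_{n_0}$, where $X_1=Y_1$.

Its length satisfies
$$\ell_n=(2H+1)^2(\ell_{n'}+1)\,|X|\le\ell_{n'}\exp\big(C_0\sqrt{n\log n}\big),$$
where $|X|$ is the length over $\{a,b\}$ and $C_0$ is an absolute constant. Since
$$\sqrt{n'\log n'}\le\sqrt{49/50}\,\sqrt{n\log n},$$
the exponents along the recursion are bounded by a geometric series. We obtain
$$\beta(n_0)\le\ell_{n_0}\le2\sigma(n_0)\exp\big(O(\sqrt{n_0\log n_0})\big).$$
The factor $2$ is absorbed into the constant. ∎

## 7. Proof of Theorem B

### The bound for symmetric groups

For completeness we prove (2). The result and the recursion below are due to Xu and Regan [15]. The substitution of $ab$ and $ba$ appears in [4] and [9].

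Fix $0<\varepsilon<1/2$ and let $n$ be large. In this subsection $p$ ranges over primes. Put
$$y=\frac{n}{(1-\varepsilon)\log n},\qquad M_0=\prod_{p\le\varepsilon y}p^{\lfloor\log_pn\rfloor}.$$
By the prime number theorem, $\log M_0\le(\varepsilon+o(1))y$.

Since $\varepsilon y>\sqrt n$, a cycle length in $S_n$ has at most one prime factor exceeding $\varepsilon y$, counted with multiplicity. So every element order in $S_n$ divides $M_0\prod_{p\in J}p$ for some set $J$ of primes exceeding $\varepsilon y$ whose sum is at most $n$. Each such set has $O_\varepsilon(\log n)$ elements, so there are $\exp(O_\varepsilon(\log^2n))$ of them.

Form a random integer $M$ by multiplying $M_0$ by each prime $p\in(\varepsilon y,n]$ independently with probability $e^{-p/y}$. All the primes of a given $J$ are selected with probability at least $e^{-n/y}=n^{-1+\varepsilon}$. Conditional on this event, the expectation of $\log(M/M_0)$ is at most
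$$O_\varepsilon(\log^2n)+\sum_pe^{-p/y}\log p=(1+o(1))y,$$
again by the prime number theorem. By Markov's inequality, $\log(M/M_0)\le(1+\varepsilon)y$ with conditional probability at least $\varepsilon/2$.

Take $\lceil n^{1-\varepsilon/2}\rceil$ independent samples, and discard those that violate this size bound. A union bound over $J$ shows that there are integers $M_1,\dots,M_T$, with
$$T\le\lceil n^{1-\varepsilon/2}\rceil,\qquad \log M_t\le(1+2\varepsilon+o(1))y,$$
such that every element order in $S_n$ divides some $M_t$.

We now define words $u_t,u_t'$, each written as a product of $3^t$ positive powers of $ab$ and $ba$. Start with $u_0=ab$ and $u_0'=ba$. Obtain $z_t$ from $u_{t-1}$ by listing its powers in reverse order and replacing each exponent $e$ by the representative of $-e$ modulo $M_t$ in $\{1,\dots,M_t\}$. Put
$$u_t=u_{t-1}z_tu_{t-1}',\qquad u_t'=u_{t-1}'z_tu_{t-1}.$$
By induction, these words are distinct and have equal length.

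Substitute elements of $S_n$ for $a,b$. The elements $ab$ and $ba$ are conjugate, so their common order divides some $M_t$. For that $t$ we have $z_t=u_{t-1}^{-1}$, and hence $u_t=u_t'$. The recursion preserves this equality at all later steps.

Thus $(u_T,u_T')$ is an identity of $S_n$, of length at most $2\cdot3^T\max_tM_t$. Since $T=o(y)$ and $\varepsilon$ is arbitrary, (2) follows.

### Conclusion

Since $\sqrt{n\log n}=o(n/\log n)$, Theorem A and (2) give
$$\beta(n)\le\exp\big((1+o(1))\,n/\log n\big).$$
For fixed $0<\varepsilon<1$ and large $N$, the integer $n=\lfloor(1-\varepsilon)\log N\log\log N\rfloor$ therefore satisfies $\beta(n)\le N$. By (1), $\mathrm{NSep}(N)>n$. This proves the lower bound in Theorem B.

To prove (3), take $c=1/(2C^2)$, and let $n$ be the largest integer strictly below the minimum in (3). For large $N$ we have $n\ge2$ and $n\log n\le2c\log^2N$. Hence $\exp(C\sqrt{n\log n})\le N$. Also $\sigma(n)\le N$ by (1). Theorem A now gives $\beta(n)\le N^2$, so $\mathrm{NSep}(N^2)\ge n+1$, which implies (3). ∎
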